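\documentclass[a4paper, reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{mathtools}
\usepackage{amssymb}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}

\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\mspec}{max-spec}
\newcommand{\val}{\mathsf{v}}
\newcommand{\len}{\mathsf{L}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\frp}{\mathfrak{p}}
\newcommand{\frq}{\mathfrak{q}}
\newcommand{\frP}{\mathfrak{P}}
\newcommand{\frM}{\mathfrak{M}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\one}{\mathbf{1}}
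\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}

\title[Sets of lengths determine the number field]{Sets of lengths of
  integer-valued polynomials determine the number field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Let $D$ be the ring of integers, or a ring of $S$-integers, of a
  number field $K$, and $\Int(D)=\{f\in K[x]\mid f(D)\subseteq D\}$.

  We show that the ring $\Int(D)$, and with it the field $K$, can be
  recovered from the maximal lengths of factorizations of products of
  three irreducibles: every bijection between the irreducibles of two
  such rings that preserves these numbers comes from a ring
  isomorphism. The number three is optimal, since the pattern of sets
  of lengths of products of two irreducibles does not depend on $D$.
  We also show that the monoid of non-zero principal ideals of
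  $\Int(D)$ determines $D$ among all Noetherian domains and all Krull
  domains, and that every transfer homomorphism defined on $\Int(D)$ is
  an isomorphism up to units.
\end{abstract}

\maketitle

\section{Introduction}

An element of a ring may be a product of irreducibles in many ways, and
one would like to know how much these ways reveal about the ring. For
rings of integers in number fields the answer is classical. They reveal
the class group and nothing else: two such rings have isomorphic monoids
of non-zero principal ideals exactly if their class groups are
isomorphic, cf.~\cite{GHK}. Adjoining an indeterminate does not help.
From the point of view of factorization, $\Z[x]$ and $\Z[i][x]$ are the
same.

The most studied data attached to factorizations are sets of lengths.
The set of lengths $\len(f)$ of an element $f$ consists of all $n$ such
that $f$ is a product of $n$ irreducibles. Whether the collection of all
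sets of lengths of a ring of integers determines its class group, with a
few small exceptions, is known as the Characterization Problem,
see~\cite{Ger,Zhong}. Its companion, the Isomorphism Problem, asks
whether a monoid determines the object from which it was built; for
recent instances see~\cite{FGRZ,GT}.

We study questions of both kinds for the ring of integer-valued
polynomials
\[
  \Int(D)=\{f\in K[x]\mid f(D)\subseteq D\}
\]
on a domain $D$ with quotient field $K$. What is known so far suggests
that factorizations in $\Int(D)$ carry little information about $D$.
Frisch~\cite{Frisch13} showed that every non-empty finite set of
integers greater than $1$ is a set of lengths in $\Int(\Z)$. Frisch,
Nakato and Rissner~\cite{FNR} proved the same for every Dedekind domain
with infinitely many maximal ideals, all of finite index. The result has
since been extended to valuation rings of global fields~\cite{FFW}, to
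Krull domains having a prime element of finite index~\cite{FW}, and to
polynomials that are integer-valued on a prime ideal~\cite{KLNNN}. In
particular, the collection of all sets of lengths of $\Int(D)$ is the
same for all rings of integers $D$.

The situation is reversed once we keep track of which element has which
set of lengths. Let $D$ and $E$ be rings of $S$-integers in number
fields, and let $\theta$ be a bijection from the irreducibles of
$\Int(E)$ to those of $\Int(D)$, both taken up to units. Our main
result, Theorem~\ref{thm:three}, says that if
\[
  \max\len\bigl(\theta(u_1)\theta(u_2)\theta(u_3)\bigr)
  =\max\len(u_1u_2u_3)
  \qquad\text{for all irreducibles }u_1,u_2,u_3,
\]
then $\theta$ is induced by a unique ring isomorphism
$\Int(E)\to\Int(D)$, and $E\cong D$. Thus these integers determine not
only the multiplication of the ring up to units, but also its addition.
Two factors are not enough. We show in Theorem~\ref{thm:two} that the
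sets of lengths of the products of a new irreducible with finitely many
given ones can be prescribed simultaneously. It follows that, for
\emph{any} $D$ and $E$, some bijection preserves the sets of lengths of
all products of two irreducibles.

The main result rests on a solution of the Isomorphism Problem for these
rings, Theorem~\ref{thm:rigid}. If $D$ is as above and $E$ is any
Noetherian domain or Krull domain, then every isomorphism between the
monoids of non-zero principal ideals of $\Int(E)$ and $\Int(D)$ comes
from a ring isomorphism. This monoid therefore joins the absolute Galois
group~\cite{Uchida} and the family of Dirichlet $L$-series~\cite{CdSLMS}
as a complete invariant of a number field. The statement is close in
spirit to the reconstruction of varieties from their
divisors~\cite{KLOS}, but we use none of these theorems.

The usual way to understand factorizations in a ring is to pass to a
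simpler monoid by a transfer homomorphism. It was shown
in~\cite{Frisch13,FNR} that there is no transfer homomorphism from
$\Int(D)$ to a block monoid, which leaves open whether some other model
could take its place. For rings of $S$-integers none can. Lengths of
factorizations detect divisibility in $\Int(D)$, and so every transfer
homomorphism is an isomorphism up to units
(Corollary~\ref{cor:transfer}).

The results also hold in global function fields, with one reservation:
to obtain a ring isomorphism in positive characteristic we have to
assume that constants correspond to constants.

Several ingredients of the proofs have earlier sources. Irreducibility
is forced by Eisenstein's criterion at an auxiliary prime, as
in~\cite{Frisch13,FNR}. Indexing factors by the points of a grid, so
that factorizations become families of parallel hyperplanes, is an idea
of Fadinger, Frisch and Windisch~\cite{FFW,FW}. That finitely many
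valuations govern the divisors of a given polynomial underlies the work
of Reinhart~\cite{Reinhart} and Frisch~\cite{Frisch16} on monadic
submonoids. The use of unit equations to control points with prescribed
ideals of differences is familiar from arithmetic dynamics, see for
instance~\cite{Canci}.

Section~\ref{sec:prelim} fixes notation and Section~\ref{sec:aux}
provides the tools. Sections~\ref{sec:two} and~\ref{sec:transfer} treat
products of two irreducibles and transfer homomorphisms. The two
reconstruction theorems are proved in Sections~\ref{sec:rigid}
and~\ref{sec:three}.

\section{Preliminaries}\label{sec:prelim}

We collect the notation and the known results that will be needed.

\subsection*{Factorizations}

Our reference for factorization theory is~\cite{GHK}. Let $R$ be a
domain and $R^\times$ its group of units.
\begin{enumerate}
\item $\calM(R)=(R\setminus\{0\})/R^\times$ is the monoid of non-zero
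  elements up to units, or equivalently of non-zero principal ideals.
  We write $f\sim g$ if $f$ and $g$ have the same class in $\calM(R)$.
  Where no harm can result, an element and its class are denoted by the
  same letter.
\item $\calA(R)\subseteq\calM(R)$ is the set of classes of irreducible
  elements.
\item A \emph{factorization} of $f$ is an expression of its class as a
  product of elements of $\calA(R)$, the order being disregarded. Its
  \emph{length} is the number of factors, and $\len(f)$ is the set of
  lengths of all factorizations of $f$. For a unit, $\len(f)=\{0\}$.
\item A homomorphism $\beta$ from $R\setminus\{0\}$ to a commutative
  cancellative monoid $N$ is a \emph{transfer homomorphism} if it is
  surjective up to units, maps only units to units, and every
  decomposition $\beta(f)=bc$ lifts, up to units, to a decomposition of
  $f$. In this case $\len(f)=\len(\beta(f))$ for all $f$,
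  see~\cite[Proposition~3.2.3]{GHK}.
\end{enumerate}

\subsection*{Rings of $S$-integers}

For a maximal ideal $P$ of a Dedekind domain $D$ we denote by $\val_P$
the normalized valuation and by $\widehat D_P$ the completion. The
\emph{index} of $P$ is $|D/P|$.

A \emph{ring of $S$-integers} is the ring of all elements of a global
field $K$ that are integral outside a finite non-empty set $S$ of places
containing the archimedean ones. It is a countable Dedekind domain with
infinitely many maximal ideals, all of finite index. We need two
arithmetic properties of these rings.

\begin{proposition}\label{prop:roots}
  Let $D$ be a ring of $S$-integers in $K$ and $q\in K[x]$ irreducible.
  \begin{enumerate}
  \item If $q$ is separable, then it has a root in $\widehat D_P$ for
    infinitely many $P$.
  \item If $q$ has a root in $\widehat D_P$ for every $P$, then $q$ is
    linear.
  \end{enumerate}
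\end{proposition}

\begin{proof}
  By Chebotarev's density theorem~\cite{FJ}, infinitely many $P$ split
  completely in the splitting field of a separable $q$. The roots are
  integral at almost all $P$, whence~(1). In~(2), $q$ is separable,
  because the completions of $K$ are separable over $K$. If $\deg q>1$,
  then by Jordan's lemma some element of the Galois group fixes no root.
  It is a Frobenius element for infinitely many unramified $P$, and for
  these $q$ has no root in $\widehat D_P$.
\end{proof}

\begin{proposition}\label{prop:units}
  Let $D$ be a ring of $S$-integers and $I$, $J$ non-zero ideals with
  $I\ne D$. Then only finitely many $r\in D$ satisfy $rD=I$ and
  $(r-1)D=J$.
\end{proposition}

\begin{proof}
  There is a finite set $S'$ of places such that $r$ and $1-r$ are
  $S'$-units for all such $r$. In a number field there are only finitely
  many $r$ with this property, by the theorem of Siegel and
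  Mahler~\cite{EG}. In characteristic $p$, take $P\supseteq I$ and write
  $r=r_0^{p^k}$, where $r_0$ is not a $p$-th power. Then
  $p^k\le\val_P(I)$, and $r_0$, $1-r_0$ are $S'$-units. By Mason's
  theorem~\cite{Mason}, the height of $r_0$ is bounded in terms of $S'$
  and the genus. This leaves finitely many choices for $r_0$.
\end{proof}

\subsection*{Integer-valued polynomials}

The units of $\Int(D)$ are those of $D$, so $\calM(D)$ is a submonoid of
$\calM(\Int(D))$. Its elements are called \emph{constants}.

Let $D$ be a Dedekind domain that is not a field, $0\ne f\in\Int(D)$ and
$f(a)\ne0$. A divisor $g$ of $f$ is determined by its monic associate in
$K[x]$ and by $g(a)$, which divides $f(a)$. So $f$ has only finitely
many divisors up to units, and $\len(f)$ is finite and non-empty. Note
also that a polynomial which maps all but finitely many elements of $D$
into $D$ is integer-valued, by $P$-adic continuity.

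\begin{remark}\label{rem:facts}
  The following results can be found in Chapters~I, III, V and~VI of the
  monograph by Cahen and Chabert~\cite{CC}. In (1) and (2), $D$ is a
  Dedekind domain, not a field, whose maximal ideals have finite index.
  \begin{enumerate}
  \item\label{fact:sw} Every continuous function from $\widehat D_P$ to
    its quotient field is a uniform limit of polynomials in $K[x]$.
  \item\label{fact:spec} $\Int(D)$ is a Pr\"ufer domain. Its non-zero
    prime ideals are the ideals $\frP_q=qK[x]\cap\Int(D)$, for
    $q\in K[x]$ irreducible, and the pairwise distinct maximal ideals
    \[
      \frM_{P,\alpha}=\{f\in\Int(D)\mid\val_P(f(\alpha))>0\},
      \qquad P\in\mspec(D),\ \alpha\in\widehat D_P.
    \]
    We have $\frP_q\subsetneq\frM_{P,\alpha}$ if and only if
    $q(\alpha)=0$. The localization at $\frM_{P,\alpha}$ consists of the
    $\gamma\in K(x)$ that have no pole at $\alpha$ and satisfy
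    $\gamma(\alpha)\in\widehat D_P$.
  \item\label{fact:loc} If $\frp$ is a prime ideal of infinite index of
    a domain $E$, then $\Int(E)\subseteq E_\frp[x]$. If $E$ is Krull and
    $\frp$ is any prime of height one, then
    $\Int(E)_\frp=\Int(E_\frp)$.
  \end{enumerate}
\end{remark}

The next fact is also well known (rings of $S$-integers are $d$-rings,
cf.~\cite[Ch.~VII]{CC}). We include the short argument.

\begin{proposition}\label{prop:dring}
  Let $D$ be a ring of $S$-integers and $f,g\in\Int(D)$ non-zero. If $f$
  does not divide $g$ in $\Int(D)$, then $g(a)\notin f(a)D$ for
  infinitely many $a\in D$.
\end{proposition}

\begin{proof}
  Suppose $g(a)\in f(a)D$ for almost all $a$. Write $g/f=A/B$ with
  $A,B\in D[x]$ coprime in $K[x]$, and choose a non-zero
  $c\in D\cap(AD[x]+BD[x])$. Then $B(a)$ divides $c$ for almost all $a$.
  If $B$ is not constant, it has a zero modulo infinitely many $P$. This
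  follows from Proposition~\ref{prop:roots}(1), since an inseparable
  irreducible polynomial has the form $q(x^{p^k})$ with $q$ separable
  and the residue fields are perfect. Taking such a $P$ with $c\notin P$
  gives a contradiction. So $g/f$ is a polynomial, and it is
  integer-valued.
\end{proof}

\section{Auxiliary results}\label{sec:aux}

This section has two parts. First we construct polynomials whose
products are integer-valued precisely when given linear inequalities
hold (Lemma~\ref{lem:tests}). Then we prepare the way from a monoid back
to its ring (Lemmas~\ref{lem:essential} to~\ref{lem:affine}).

In Lemmas~\ref{lem:prescribe} and~\ref{lem:tests}, $D$ is any Dedekind
domain with infinitely many maximal ideals, all of finite index, and $K$
is its quotient field.

\begin{lemma}\label{lem:prescribe}
  Let $W\subseteq\mspec(D)$ be finite and $a_0\in D$. For $P\in W$ let
  $\lambda_P\colon D\to\Z$ be constant on the residue classes modulo
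  some power of $P$, with $\lambda_P(a_0)=0$. Then for every
  sufficiently large $N$ there is an irreducible $B\in K[x]$ of degree
  $N$ such that
  \begin{enumerate}
  \item $B(a_0)=1$ and $B\in D_Q[x]$ for all
    $Q\in\mspec(D)\setminus W$,
  \item $\val_P(B(a))=\lambda_P(a)$ for all $P\in W$ and $a\in D$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Let $k$ exceed all values of all $\lambda_P$. For $P\in W$ take
  $\pi\in K$ with $\val_P(\pi)=1$. By
  Remark~\ref{rem:facts}(\ref{fact:sw}) there is $B_P\in K[x]$ with
  $\val_P(B_P(a)-\pi^{\lambda_P(a)})\ge k$ for all $a\in D$. Subtracting
  the constant $B_P(a_0)-1$, we may assume that
  \[
    B_P=1+\sum_{j=1}^N c_{P,j}(x-a_0)^j,
  \]
  where $N$ is any integer greater than the degrees of all $B_P$.

  Fix $Q_0\in\mspec(D)\setminus W$. By the approximation theorem for
  Dedekind domains there are $c_1,\ldots,c_N\in K$, integral outside
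  $W$, with $\val_{Q_0}(c_j)=1$ and $\val_P(c_j-c_{P,j})\ge k$ for
  $P\in W$. Then $B=1+\sum_j c_j(x-a_0)^j$ has degree $N$ and satisfies
  (1) and (2). It is irreducible, because
  $y^N+c_1y^{N-1}+\cdots+c_N$ is an Eisenstein polynomial at $Q_0$.
\end{proof}

\begin{definition}
  Fix a non-zero $f\in\Int(D)$ and a finite non-empty set $T$.
  \begin{enumerate}
  \item A non-zero $g\in K[x]$ is \emph{$f$-smooth} if each of its
    irreducible factors divides $f$ in $K[x]$.
  \item A \emph{point} is a pair $z=(P,a)\in\mspec(D)\times D$ with
    $f(a)\ne0$. For $f$-smooth $g$ we put $\val_z(g)=\val_P(g(a))$.
  \item A \emph{test} is a pair $(z,\mu)$ consisting of a point $z$ and
    a vector $\mu\in\Z^T$.
  \end{enumerate}
\end{definition}

\begin{lemma}\label{lem:tests}
  Given $f$, $T$ and finitely many tests, there are irreducible
  polynomials $B_t\in K[x]$, $t\in T$, pairwise non-associated and prime
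  to $f$, with the following property. For $f$-smooth $g$ and
  $\bn\in\N_0^T$, the polynomial
  \[
    gB^{\bn}=g\prod_{t\in T}B_t^{\bn(t)}
  \]
  is in $\Int(D)$ if and only if $g\in\Int(D)$ and
  \begin{equation}\label{eq:score}
    \val_z(g)+\langle\mu,\bn\rangle\ge0
  \end{equation}
  for each of the given tests $(z,\mu)$.
\end{lemma}

\begin{proof}
  Let the tests be $((P_\nu,a_\nu),\mu_\nu)$, $1\le\nu\le N$. Choose
  $a_0\in D$ with $f(a_0)\ne0$, and let $q_1,\ldots,q_s$ be the
  irreducible factors of $f$ in $K[x]$, scaled so that $q_i(a_0)=1$.
  Choose a finite set $W$ of maximal ideals that contains all $P_\nu$,
  such that $q_i\in D_Q[x]$ for all $i$ and all $Q\notin W$.

  Pick distinct $b_1,\ldots,b_N\in D\setminus\{a_0,\ldots,a_N\}$, with
  $b_\nu$ so close to $a_\nu$ in the $P_\nu$-adic topology that
  $\val_{P_\nu}(q_i(b_\nu))=\val_{P_\nu}(q_i(a_\nu))$ for all $i$. For
  large $k$ the classes $U_\nu=b_\nu+P_\nu^k$ have these properties:
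  they contain none of $a_0,\ldots,a_N$; those belonging to the same
  prime are disjoint; and each function $\val_{P_\nu}(q_i(\cdot))$ is
  constant on $U_\nu\cup\{a_\nu\}$.

  For $t\in T$ and $P\in W$ let $\lambda_{t,P}$ be equal to $\mu_\nu(t)$
  on each $U_\nu$ with $P_\nu=P$, and to $0$ elsewhere. Let $B_t$ be a
  polynomial provided by Lemma~\ref{lem:prescribe} for the functions
  $\lambda_{t,P}$. We choose the degrees of the $B_t$ distinct and
  greater than $\deg f$.

  Now let $h=gB^{\bn}$. For $Q\notin W$, both $h/g(a_0)$ and $g/g(a_0)$
  lie in $D_Q[x]$ and take the value $1$ at $a_0$. Hence each of the
  conditions $h(D)\subseteq D_Q$ and $g(D)\subseteq D_Q$ is equivalent
  to $g(a_0)\in D_Q$.

  Let $P\in W$. Outside the classes $U_\nu$ with $P_\nu=P$ we have
  $\val_P(h(a))=\val_P(g(a))$. On such a class $U_\nu$,
  \[
    \val_P(g(a))=\val_P(g(a_\nu))\quad\text{and}\quad
    \val_P(h(a))=\val_P(g(a_\nu))+\langle\mu_\nu,\bn\rangle,
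  \]
  while $a_\nu$ itself lies outside all the classes. So
  $h(D)\subseteq D_P$ if and only if $g(D)\subseteq D_P$ and
  \eqref{eq:score} holds for the tests with $P_\nu=P$.
\end{proof}

\begin{remark}\label{rem:divisors}
  We call the left-hand side of~\eqref{eq:score} the \emph{score} of
  $gB^{\bn}$ in the test $(z,\mu)$. Scores are additive in products. By
  unique factorization in $K[x]$ and Lemma~\ref{lem:tests}, every
  decomposition of $gB^{\bn}$ in $\Int(D)$ has the form
  \[
    gB^{\bn}=(g_1B^{\bn_1})(g_2B^{\bn_2}),\qquad
    g_1,g_2\in\Int(D),\quad g_1g_2=g,\quad \bn_1+\bn_2=\bn,
  \]
  where both factors have non-negative scores. We call $\bn$ the
  \emph{exponent} of $gB^{\bn}$. For $X\subseteq T$ we put
  $B^X=\prod_{t\in X}B_t$, and $\delta_t\in\Z^T$ denotes the unit vector
  at $t$.
\end{remark}

We turn to the second part. A prime ideal $\frP$ of a domain $R$ is
\emph{essential} if $R_\frP$ is a valuation ring. Essential primes
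depend only on the monoid $\calM(R)$.

\begin{lemma}\label{lem:essential}
  Let $R$ and $R'$ be domains and $\varphi\colon\calM(R)\to\calM(R')$ an
  isomorphism, extended to the quotient groups. There is a bijection
  $\frP\mapsto\frP'$ between the essential primes of $R$ and $R'$ such
  that
  \[
    f\in\frP\iff\varphi(f)\in\frP'\qquad\text{and}\qquad
    \gamma\in R_\frP\iff\varphi(\gamma)\in R'_{\frP'}
  \]
  for all non-zero $f\in R$ and all non-zero $\gamma$ in the quotient
  field of $R$. It preserves inclusions in both directions.
\end{lemma}

\begin{proof}
  Let $U$ be the set of elements of $R'$ whose class lies in
  $\varphi(R\setminus\frP)$. It is multiplicatively closed and contains
  all divisors of its elements. We have $\gamma\in R_\frP$ if and only
  if $\varphi(\gamma)\in U^{-1}R'$, so $U^{-1}R'$ is a valuation ring.
  Its maximal ideal contracts to a prime $\frP'$ with
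  $R'\setminus\frP'=U$. The same construction for $\varphi^{-1}$ gives
  the inverse map.
\end{proof}

\begin{lemma}\label{lem:krull}
  Let $E$ be a Krull domain.
  \begin{enumerate}
  \item If $\frp$ is a height-one prime of $E$ of finite index, then the
    primes of $\Int(E)$ above $\frp$ are the ideals $\frM_{\frp,\alpha}$
    with $\alpha\in\widehat E_\frp$. They are essential and pairwise
    incomparable, and their localizations are as in
    Remark~\ref{rem:facts}(\ref{fact:spec}).
  \item If $0\ne\frP_0\subsetneq\frP_1$ are primes of $\Int(E)$ and
    $\frP_1$ is essential, then $\frP_1\cap E$ is a height-one prime of
    finite index and $\frP_0\cap E=0$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Assertion (1) follows from Remark~\ref{rem:facts}(\ref{fact:loc}) and
  from Remark~\ref{rem:facts}(\ref{fact:spec}) applied to $E_\frp$.

  For (2), suppose that $\frp=\frP_1\cap E$ is not a height-one prime of
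  finite index. Then every height-one prime $\frq\subseteq\frp$ has
  infinite index. Since $E_\frp$ is the intersection of the
  corresponding $E_\frq$, we obtain $\Int(E)_\frp=E_\frp[x]$. So the
  valuation ring $\Int(E)_{\frP_1}$ is a Krull domain and has dimension
  at most one, a contradiction. Finally, $\frP_0\cap E\ne\frp$ by (1),
  and hence $\frP_0\cap E=0$.
\end{proof}

The last lemma is where addition is recovered.

\begin{lemma}\label{lem:affine}
  Let $D$ be a ring of $S$-integers, $E$ a Dedekind domain, and
  $\frp\mapsto P$ a bijection from $\mspec(E)$ to $\mspec(D)$. Let
  $\sigma\colon E\to D$ be a map such that
  \begin{equation}\label{eq:isometry}
    \val_P(\sigma(a)-\sigma(b))=\val_\frp(a-b)
    \qquad\text{for all }a,b\in E\text{ and all }\frp.
  \end{equation}
  Then $\varepsilon=\sigma(1)-\sigma(0)$ is a unit, and
  $\tau=(\sigma-\sigma(0))/\varepsilon$ is an injective ring
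  homomorphism.
\end{lemma}

\begin{proof}
  By~\eqref{eq:isometry}, $\varepsilon$ is a unit and $\tau$ is
  injective. Moreover $\tau$ satisfies~\eqref{eq:isometry}, $\tau(0)=0$
  and $\tau(1)=1$. Fix a non-zero non-unit $t\in E$. For $a,b\in E$ with
  $b\ne0$ put
  \[
    r(a,b)=\frac{\tau(a+bt)-\tau(a)}{\tau(a+b)-\tau(a)}.
  \]
  By~\eqref{eq:isometry},
  \[
    \val_P(r(a,b))=\val_\frp(t)\quad\text{and}\quad
    \val_P(r(a,b)-1)=\val_\frp(t-1)
  \]
  for all $\frp$. By Proposition~\ref{prop:units}, the function $r$
  takes only finitely many values, all of them in $D$.

  We claim that $r$ is constant. Given $(a_1,b_1)$ and $(a_2,b_2)$,
  choose $\frp_1\ne\frp_2$ such that $b_i\notin\frp_i$ and the values of
  $r$ are pairwise incongruent modulo $P_i$, for $i=1,2$. By the Chinese
  Remainder Theorem there is a pair $(a,b)$ congruent to $(a_i,b_i)$
  modulo $\frp_i$ for both $i$. By~\eqref{eq:isometry}, the numerator
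  and the denominator of $r(a,b)$ are congruent modulo $P_i$ to those of
  $r(a_i,b_i)$, and the denominators are not in $P_i$. Therefore
  $r(a_1,b_1)=r(a,b)=r(a_2,b_2)$.

  Since $r(0,1)=\tau(t)$, we have shown that
  \begin{equation}\label{eq:functional}
    \tau(a+bt)-\tau(a)=\tau(t)\bigl(\tau(a+b)-\tau(a)\bigr)
  \end{equation}
  for all $a,b\in E$ and all non-zero non-units $t$. For $a=0$ this
  reads $\tau(bt)=\tau(b)\tau(t)$. If $c\ne0$, then $ct$ is again a
  non-zero non-unit, so
  \[
    \tau(bc)\tau(t)=\tau(bct)=\tau(b)\tau(ct)=\tau(b)\tau(c)\tau(t).
  \]
  Thus $\tau$ is multiplicative.

  Put $\eta(a)=\tau(a+1)-\tau(a)$. For $b=1$,
  Equation~\eqref{eq:functional} reads
  \[
    \tau(a+t)=\tau(a)+\eta(a)\tau(t).
  \]
  Replacing $a$ by $at$ and cancelling $\tau(t)$ gives
  $\eta(at)=\eta(a)$. Hence $\eta$ has the value $\eta(1)$ on all
  non-zero non-units, and then on all non-zero elements. For distinct
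  non-zero non-units $s$ and $t$,
  \[
    \tau(s)+\eta(1)\tau(t)=\tau(s+t)=\tau(t)+\eta(1)\tau(s),
  \]
  which forces $\eta(1)=1=\eta(0)$. So $\tau(a+t)=\tau(a)+\tau(t)$ for
  all $a$ and all non-zero non-units $t$. For arbitrary $a$ and
  $b\ne0$, apply this to $at+bt$ and cancel $\tau(t)$.
\end{proof}

\section{Construction of irreducibles with prescribed sets of lengths of
  products}\label{sec:two}

The set of lengths of a product of two irreducibles is finite and has
minimum $2$. We show that these sets are subject to no other
restriction, even when finitely many are considered together.

\begin{theorem}\label{thm:two}
  Let $D$ be a ring of $S$-integers. Let $u_1,\ldots,u_k$, $k\ge0$, be
  pairwise non-associated irreducibles of $\Int(D)$, and let
  $L_0,\ldots,L_k$ be finite sets of integers with minimum $2$.

  Then there is an irreducible $H\in\Int(D)$, associated to none of the
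  $u_i$, such that
  \[
    \len(H^2)=L_0\qquad\text{and}\qquad
    \len(u_iH)=L_i\quad(1\le i\le k).
  \]
  Each $u_iH$ has exactly one factorization of each length in $L_i$, and
  no irreducible occurs twice among the factors of these factorizations.
\end{theorem}

\begin{proof}
  First, we construct $H$. Put $u_0=1$, $f=u_1\cdots u_k$ and
  $[l]=\{1,\ldots,l\}$. Let
  \[
    \Delta=\{(i,l)\mid 0\le i\le k,\ l\in L_i\setminus\{2\}\}
    =\Delta_0\cup\Delta_1,
  \]
  where $\Delta_0$ consists of the pairs with $i=0$ and $\Delta_1$ of
  the others. For $d=(i,l)$ let $T_d=[l]\times[l]$ if $d\in\Delta_0$ and
  $T_d=[l]$ if $d\in\Delta_1$. Put $T=\prod_{d\in\Delta}T_d$, which is a
  single point if $\Delta$ is empty.

  For $j\in[l]$ and $t\in T$, let $\chi_{d,j}(t)$ be the number of
  entries of $t_d$ that are equal to $j$. Thus $\sum_j\chi_{d,j}$ is the
  constant function $\one$ for $d\in\Delta_1$, and $2\cdot\one$ for
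  $d\in\Delta_0$. Let $V\subseteq\Q^T$ be the span of $\one$ and all
  $\chi_{d,j}$. We use two kinds of tests.
  \begin{enumerate}
  \item[(a)] Choose a point $z_0$ with $\val_{z_0}(f)=0$, and take the
    tests $(z_0,\pm\mu)$, where $\mu$ runs through a basis of $V^\perp$
    consisting of integer vectors.
  \item[(b)] Let $d=(i,l)\in\Delta_1$, $2\le j\le l$ and
    $i'\in\{0,\ldots,k\}\setminus\{i\}$. As $u_i$ does not divide
    $u_{i'}$, Proposition~\ref{prop:dring} provides a point $z$ with
    $m=\val_z(u_i)>\val_z(u_{i'})$. Choose $t,t'\in T$ that differ only
    in the coordinate $d$, with $t_d=1$ and $t'_d=j$, and take the test
    $(z,m(\delta_{t'}-\delta_t))$.
  \end{enumerate}
  With the polynomials $B_t$ of Lemma~\ref{lem:tests}, define
  \[
    H=B^{\one},\qquad
    G_{d,j}=\begin{cases}
      u_iB^{\chi_{d,1}}&\text{if }d=(i,l)\text{ and }j=1,\\
      B^{\chi_{d,j}}&\text{if }j\ge2.
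    \end{cases}
  \]
  All these polynomials have non-negative scores, so they lie in
  $\Int(D)$. Indeed, the only negative contribution is the term $-m$ of
  $\chi_{d,1}$ in a test (b) belonging to $d$, and it is cancelled by
  $\val_z(u_i)=m$. For $d=(i,l)$ we have
  \begin{equation}\label{eq:G}
    G_{d,1}\cdots G_{d,l}=\begin{cases}
      H^2&\text{if }i=0,\\ u_iH&\text{if }i\ge1.
    \end{cases}
  \end{equation}

  Second, we determine the divisors of $H^2$ and of $u_iH$. By
  Remark~\ref{rem:divisors} and the tests (a), the exponent $\bn$ of such
  a divisor lies in $V$. Write
  \[
    \bn=c\one+\sum_{d,j}y_d(j)\chi_{d,j}.
  \]
  The numbers $y_d(j)-y_d(j')$ are differences of values of $\bn$, and
  hence integers. Let $\osc$ denote the maximum of a function minus its
  minimum. Since the coordinates of $T$ vary independently,
  \begin{equation}\label{eq:osc}
    \osc(\bn)=2\sum_{d\in\Delta_0}\osc(y_d)+\sum_{d\in\Delta_1}\osc(y_d).
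  \end{equation}
  For the vector $\mu$ of a test (b) we have
  $\langle\mu,\bn\rangle=m(y_d(j)-y_d(1))$.

  Up to units, a decomposition of $H^2$ has the form
  $B^{\bn}\cdot B^{2\cdot\one-\bn}$. The tests (b), applied to both
  factors, show that $y_d$ is constant for all $d\in\Delta_1$. If $\bn$
  is not constant, then by~\eqref{eq:osc} exactly one $y_d$ is
  non-constant, this $y_d$ has oscillation $1$, and $\bn$ takes both the
  values $0$ and $2$. Hence $\bn=\sum_{j\in J}\chi_{d,j}$ for some set
  $J$. So the divisors of $H^2$ are, up to units, $1$, $H$, $H^2$ and
  the subproducts of~\eqref{eq:G} with $d\in\Delta_0$.

  Let $i\ge1$. Since $u_i$ is irreducible, a decomposition of $u_iH$
  has, up to units and order, the form
  $B^{\bn}\cdot u_iB^{\one-\bn}$. If $\bn$ is not constant, then
  \eqref{eq:osc} gives $\bn=\sum_{j\in J}\chi_{d,j}$ for some
  $d=(i'',l)\in\Delta_1$ and some non-empty $J\subsetneq[l]$. The tests
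  (b), applied to $B^{\bn}$, show that $1\notin J$. Take $j\in J$. If
  $i''\ne i$, then the second factor has the negative score
  $\val_z(u_i)-\val_z(u_{i''})$ in the test (b) belonging to $d$, $j$
  and $i$. Therefore $i''=i$. So the divisors of $u_iH$ are, up to
  units, $1$, $u_i$, $H$, $u_iH$ and the subproducts of~\eqref{eq:G}
  with $d=(i,l)$.

  Third, we read off the factorizations. In the list of divisors of
  $H^2$, the only non-zero exponent $\le\one$ is that of $H$. In the
  list containing $G_{d,j}$, the only member with non-zero exponent
  $\le\chi_{d,j}$ is $G_{d,j}$ itself. So $H$ and all $G_{d,j}$ are
  irreducible. They are pairwise non-associated and not associated to
  any $u_i$, as their exponents show.

  A factorization of $u_iH$ that contains $u_i$ or $H$ is $u_i\cdot H$.
  Any other consists of factors $G_{d,j}$. If two of these belonged to
  different $d$, or were equal, the sum of their exponents would exceed
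  $1$ at some point of $T$. So all factors belong to the same $d$, each
  $j$ occurs exactly once, and the factorization is~\eqref{eq:G}. The
  same argument applies to $H^2$, with $2$ in place of $1$.
\end{proof}

\begin{corollary}\label{cor:two}
  For any two rings of $S$-integers $D$ and $E$ there is a bijection
  $\theta\colon\calA(\Int(E))\to\calA(\Int(D))$ such that
  $\len(\theta(u)\theta(w))=\len(uw)$ for all $u,w\in\calA(\Int(E))$.
\end{corollary}

\begin{proof}
  Both sets are countably infinite. Suppose $\theta$ is injective and
  has the required property on $\{u_1,\ldots,u_k\}$, and let $u$ be a
  further irreducible. Theorem~\ref{thm:two}, applied to the
  $\theta(u_i)$ with $L_0=\len(u^2)$ and $L_i=\len(u_iu)$, extends
  $\theta$ to $u$. In the same way we can adjoin any given irreducible
  to the range of $\theta$. Alternating the two steps along enumerations
  of both sets gives the bijection.
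\end{proof}

\section{No transfer to a simpler monoid}\label{sec:transfer}

It is proved in~\cite[Theorem~2]{FNR} that the lengths of factorizations
of $xH$ are unbounded as $H$ runs through the irreducibles of $\Int(D)$.
That is the case $f=x$, $g=1$ of the following theorem.

\begin{theorem}\label{thm:divides}
  Let $D$ be a Dedekind domain with infinitely many maximal ideals, all
  of finite index. Let $f,g\in\Int(D)$, and suppose there is $a\in D$
  with $f(a)g(a)\ne0$ and $g(a)\notin f(a)D$.

  Then for every $n\ge1$ there is an irreducible $H\in\Int(D)$ such that
  \[
    \max\len(fH)>n\qquad\text{and}\qquad\len(gH)=1+\len(g).
  \]
\end{theorem}

\begin{proof}
  Choose $P$ such that the point $z=(P,a)$ satisfies
  $m=\val_z(f)>\val_z(g)$. Apply Lemma~\ref{lem:tests} to the polynomial
  $fg$, the set $T=\{0,1,\ldots,n\}$ and the tests
  $(z,m(\delta_j-\delta_0))$, $1\le j\le n$. Put $H=B_0B_1\cdots B_n$.
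  The polynomials $H$, $fB_0$ and $B_1,\ldots,B_n$ have non-negative
  scores and so lie in $\Int(D)$. From
  \[
    fH=(fB_0)B_1\cdots B_n
  \]
  we obtain $\max\len(fH)>n$.

  Now let $g'$ be a divisor of $g$ in $\Int(D)$, and consider a
  decomposition $g'H=(g_1B^X)(g_2B^{T\setminus X})$ as in
  Remark~\ref{rem:divisors}, with $0\in X$. If some $j$ were missing
  from $X$, the first factor would have the score
  $\val_z(g_1)-m\le\val_z(g)-m<0$ in the $j$-th test. So $X=T$, and the
  decomposition is $(g_1H)g_2$ with $g_1g_2=g'$. For $g'=1$ this shows
  that $H$ is irreducible. It also shows that every factorization of
  $gH$ has a factor $g_1H$ with $g_1\in\Int(D)$, and this $g_1$ must be
  a unit. Hence the factorizations of $gH$ are those of $g$, multiplied
  by $H$.
\end{proof}

\begin{corollary}\label{cor:divides}
  Let $D$ be a ring of $S$-integers and $f,g\in\Int(D)$ non-zero. Then
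  $f$ divides $g$ in $\Int(D)$ if and only if
  \[
    \max\len(fH)\le\max\len(gH)
    \qquad\text{for all irreducible }H\in\Int(D).
  \]
\end{corollary}

\begin{proof}
  If $f$ divides $g$, every factorization of $fH$ extends to one of
  $gH$. If not, Theorem~\ref{thm:divides} applies, by
  Proposition~\ref{prop:dring}.
\end{proof}

\begin{corollary}\label{cor:transfer}
  Let $D$ be a ring of $S$-integers. Then every transfer homomorphism
  $\beta\colon\Int(D)\setminus\{0\}\to N$ induces an isomorphism
  $\calM(\Int(D))\to N/N^\times$.
\end{corollary}

\begin{proof}
  The induced map is surjective by definition. If $\beta(f)$ and
  $\beta(g)$ are associated, then $\len(fH)=\len(gH)$ for all $H$, and
  Corollary~\ref{cor:divides} gives $f\sim g$.
\end{proof}

\section{The monoid determines the ring}\label{sec:rigid}

We can now solve the Isomorphism Problem. Only one of the two rings needs
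to be of arithmetic origin.

\begin{theorem}\label{thm:rigid}
  Let $D$ be a ring of $S$-integers in a global field $K$, let $E$ be a
  Noetherian domain or a Krull domain, and let
  \[
    \varphi\colon\calM(\Int(E))\to\calM(\Int(D))
  \]
  be a monoid isomorphism. If $K$ has positive characteristic, assume in
  addition that $\varphi(\calM(E))=\calM(D)$.

  Then $\varphi$ is induced by exactly one ring isomorphism
  $\Phi\colon\Int(E)\to\Int(D)$. There are a ring isomorphism
  $\tau\colon E\to D$, an element $b\in D$ and a unit
  $\varepsilon\in D^\times$ such that
  \begin{equation}\label{eq:Phi}
    \Phi(f)=f^\tau\!\left(\frac{x-b}{\varepsilon}\right),
  \end{equation}
  where $f^\tau$ is obtained by applying $\tau$ to the coefficients of
  $f$.
\end{theorem}

\begin{proof}
  Let $F$ be the quotient field of $E$. The ring $\Int(D)$ is completely
  integrally closed. Indeed, if $0\ne g\in\Int(D)$ and
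  $g\gamma^n\in\Int(D)$ for all $n$, then $\gamma$ is a polynomial with
  $\gamma(a)\in D$ whenever $g(a)\ne0$. This property depends only on
  the monoid, so $\Int(E)$ and $E=\Int(E)\cap F$ have it as well.
  Therefore $E$ is Krull in either case. By Lemma~\ref{lem:essential},
  the essential primes of $\Int(E)$ correspond to the essential primes
  of $\Int(D)$, that is, to all of its prime ideals.

  First, we show that $\varphi(\calM(E))=\calM(D)$ holds automatically
  in characteristic $0$. Let $0\ne c\in E$, and suppose $\varphi(c)$ has
  an irreducible factor $q$ in $K[x]$. By
  Proposition~\ref{prop:roots}(1), $q$ has a root $\alpha$ in some
  $\widehat D_P$, so $\varphi(c)\in\frP_q\subsetneq\frM_{P,\alpha}$. The
  corresponding chain in $\Int(E)$ contradicts Lemma~\ref{lem:krull}(2).
  Thus $\varphi(\calM(E))\subseteq\calM(D)$.

  Conversely, let $0\ne d\in D$, and suppose $\varphi^{-1}(d)$ has an
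  irreducible factor $r$ in $F[x]$. The prime $rF[x]\cap\Int(E)$ is
  essential and contains no non-zero constant. The corresponding prime
  of $\Int(D)$ contains $d$, so it is some $\frM_{P,\alpha}$. It follows
  that $P$ contains no element of $\varphi(\calM(E))$. Then
  $\frP_x\subsetneq\frM_{P,0}$ corresponds to a chain of two non-zero
  primes of $\Int(E)$ that meet $E$ only in $0$. This is impossible,
  because $F[x]$ has dimension one.

  Second, we match the points of the two rings. Applied to the
  restriction $\calM(E)\to\calM(D)$, Lemma~\ref{lem:essential} gives a
  bijection $\frp\mapsto P$ from the height-one primes of $E$ to
  $\mspec(D)$. Corresponding discrete valuation rings have the same
  normalized valuation, that is,
  \[
    \val_\frp(c)=\val_P(\varphi(c))\qquad\text{for all }c\in F^\times.
  \]
  The essential primes of $\Int(E)$ above $\frp$ correspond to the
  primes of $\Int(D)$ above $P$. Lemma~\ref{lem:krull}(2), applied to
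  the chain corresponding to $\frP_x\subsetneq\frM_{P,0}$, shows that
  $\frp$ has finite index. So all height-one primes of $E$ are maximal,
  and $E$ is a Dedekind domain. By Lemma~\ref{lem:krull}(1) there are
  bijections $h_\frp\colon\widehat E_\frp\to\widehat D_P$ such that
  $\frM_{\frp,\alpha}$ corresponds to $\frM_{P,h_\frp(\alpha)}$.

  Let $0\ne f\in\Int(E)$ and $c\in F^\times$. Then $f/c$ lies in the
  localization at $\frM_{\frp,\alpha}$ if and only if
  $\varphi(f)/\varphi(c)$ lies in the localization at
  $\frM_{P,h_\frp(\alpha)}$. Letting $\val_\frp(c)$ run through $\Z$, we
  find
  \begin{equation}\label{eq:values}
    \val_\frp(f(\alpha))=\val_P\bigl(\varphi(f)(h_\frp(\alpha))\bigr)
    \qquad\text{for all }\alpha\in\widehat E_\frp,
  \end{equation}
  where the value $\infty$ is allowed.

  Third, we consider linear polynomials. After the constants are
  inverted, $\varphi$ becomes an isomorphism
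  $\calM(F[x])\to\calM(K[x])$. So $\varphi(x-a)$ is irreducible in
  $K[x]$ for every $a\in E$. By~\eqref{eq:values} it has the root
  $h_\frp(a)$ in $\widehat D_P$, for every $P$. By
  Proposition~\ref{prop:roots}(2),
  \[
    \varphi(x-a)=c\,(x-\sigma(a))
  \]
  with $c,\sigma(a)\in K$, and $\sigma(a)=h_\frp(a)$ for all $\frp$. In
  particular $\sigma(a)\in D$, and evaluation at $\sigma(a)+1$ gives
  $c\in D$. Equation~\eqref{eq:values} with $\alpha=a+1$ shows that $c$
  is a unit. Hence
  \begin{equation}\label{eq:distance}
    \val_\frp(\alpha-a)=\val_P(h_\frp(\alpha)-\sigma(a))
    \qquad\text{for all }\alpha\in\widehat E_\frp,\ a\in E.
  \end{equation}
  For $\alpha\in E$ this is the hypothesis of Lemma~\ref{lem:affine}. So
  $\sigma=b+\varepsilon\tau$ with $b\in D$, $\varepsilon\in D^\times$
  and an injective ring homomorphism $\tau\colon E\to D$. We extend
  $\tau$ to $F$. Then $\val_P\circ\tau=\val_\frp$ for all $\frp$.

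  Fourth, we show that $\tau$ is onto. The field $K_0=\tau(F)$ carries a
  non-trivial valuation, so it is a global field of which $K$ is a
  finite extension. Since $h_\frp$ is onto and $E$ is dense in
  $\widehat E_\frp$, Equation~\eqref{eq:distance} shows that
  $\sigma(E)$, and hence $\tau(E)$, is dense in $\widehat D_P$. Thus
  every $P$ has local degree $1$ over $K_0$. Moreover, distinct $P$
  induce distinct places of $K_0$. A place of $K_0$ that lies below no
  place in $S$ therefore has exactly one extension to $K$, of local
  degree $1$. As the local degrees add up to $[K:K_0]$, we get $K=K_0$.
  Now $\val_P\circ\tau=\val_\frp$ gives $\tau(E)=D$.

  Finally, define $\Phi$ by~\eqref{eq:Phi}. Then
  $\Phi(f)(\sigma(a))=\tau(f(a))$ for $a\in E$, and $\sigma$ is a
  bijection from $E$ to $D$. So $\Phi$ maps $\Int(E)$ isomorphically
  onto $\Int(D)$. By~\eqref{eq:values},
  \[
    \val_P\bigl(\Phi(f)(\sigma(a))\bigr)=\val_\frp(f(a))
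    =\val_P\bigl(\varphi(f)(\sigma(a))\bigr)
  \]
  for all non-zero $f$, all $a$ and all $\frp$. By
  Proposition~\ref{prop:dring}, $\Phi(f)\sim\varphi(f)$.

  For uniqueness, let $\Psi$ be a ring automorphism of $\Int(D)$ with
  $\Psi(f)\sim f$ for all $f\ne0$. Then $\Psi(x)=cx$ with $c\in
  D^\times$, and $cx-1\sim x-1$ gives $c=1$. For $a\in D$ we have
  $\Psi(a)\in D$ and $x-\Psi(a)\sim x-a$, so $\Psi(a)=a$. Hence $\Psi$
  is the identity on $D[x]$, and therefore on $\Int(D)$.
\end{proof}

Together with Corollary~\ref{cor:transfer}, this yields:

\begin{corollary}
  For rings of $S$-integers $D$ and $E$ in number fields, the following
  are equivalent:
  \begin{enumerate}
  \item $D\cong E$;
  \item $\calM(\Int(D))\cong\calM(\Int(E))$;
  \item $\Int(D)\setminus\{0\}$ and $\Int(E)\setminus\{0\}$ admit
    transfer homomorphisms to the same monoid.
  \end{enumerate}
  The automorphism group of $\calM(\Int(D))$ is
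  $(D\rtimes D^\times)\rtimes\Aut(D)$. In particular, the only
  automorphisms of $\calM(\Int(\Z))$ are the substitutions
  $x\mapsto\pm x+n$ with $n\in\Z$.
\end{corollary}

\begin{remark}
  Neither Theorem~\ref{thm:rigid} nor Corollary~\ref{cor:transfer}
  extends to all Dedekind domains with infinitely many maximal ideals,
  all of finite index. Let $D$ be obtained from $\Z$ by inverting all
  primes that are not congruent to $3$ modulo $4$. Then $x^2+1$ and
  $x^2+4$ take only unit values on $D$, so they are prime elements of
  $\Int(D)$. Identifying them is a transfer homomorphism. Exchanging
  them is an automorphism of $\calM(\Int(D))$ which fixes $x$ and $x-1$,
  and so is not induced by a ring automorphism.
\end{remark}

\begin{remark}
  In positive characteristic the first step of the proof fails, because
  an inseparable irreducible polynomial has no root in any completion.
  We do not know whether the hypothesis on constants can be dropped in
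  that case.
\end{remark}

\section{Three factors determine the ring}\label{sec:three}

It remains to recover the monoid from lengths.
Corollary~\ref{cor:divides} reads off from products of three
irreducibles all relations $u_1u_2\sim w_1w_2$. The next lemma shows
that these quadratic relations control all others.

\begin{lemma}\label{lem:quadratic}
  Let $D$ be a ring of $S$-integers and $\theta$ a map from
  $\calA(\Int(D))$ to an abelian group such that
  $\theta(u_1)\theta(u_2)=\theta(w_1)\theta(w_2)$ whenever
  $u_1u_2\sim w_1w_2$. Let $n,m\ge2$. Then the quotient
  \[
    \frac{\theta(u_1)\cdots\theta(u_n)}{\theta(w_1)\cdots\theta(w_m)}
  \]
  has the same value for all relations
  $u_1\cdots u_n\sim w_1\cdots w_m$ between irreducibles.
\end{lemma}

\begin{proof}
  Consider two such relations. After absorbing units, they are
  equations
  \[
    f_\rho=u_{\rho,1}\cdots u_{\rho,n}=w_{\rho,1}\cdots w_{\rho,m},
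    \qquad\rho=1,2.
  \]
  We link both to one and the same third relation. Put $f=f_1f_2$, and
  let $T$ be the disjoint union of the grid $[n]\times[m]$ and the set
  $\{1,2\}$. By Proposition~\ref{prop:dring} there is a finite set $Z$
  of points such that every non-unit divisor $g$ of $f$ satisfies
  $\val_z(g)>0$ for some $z\in Z$. We use the following tests.
  \begin{enumerate}
  \item[(a)] Choose a point $z_0$ with $\val_{z_0}(f)=0$, and take all
    tests
    \[
      \bigl(z_0,\ \pm(\delta_{(i,j)}-\delta_{(i,j')}
      -\delta_{(i',j)}+\delta_{(i',j')})\bigr).
    \]
  \item[(b)] For $z\in Z$ and $\rho\in\{1,2\}$ take a test $(z,\mu)$ in
    which $\mu$ is, on the grid, an integer matrix with row sums
    $\val_z(u_{\rho,i})$ and column sums $\val_z(w_{\rho,j})$. Such a
    matrix exists, since both totals are $\val_z(f_\rho)$. On $\{1,2\}$
    put $\mu(\rho)=-\val_z(f_\rho)$ and $\mu(3-\rho)=0$.
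  \end{enumerate}
  Let the $B_t$ be as in Lemma~\ref{lem:tests}. Let
  $R_i=\prod_jB_{(i,j)}$ and $C_j=\prod_iB_{(i,j)}$ be the row and
  column products, and put
  \begin{align*}
    A_{\rho,i}&=u_{\rho,1}\cdots u_{\rho,i}\,R_{i+1}\cdots R_n\,B_\rho
    &&(0\le i\le n),\\
    A'_{\rho,j}&=w_{\rho,1}\cdots w_{\rho,j}\,C_{j+1}\cdots C_m\,B_\rho
    &&(0\le j\le m).
  \end{align*}
  All of these have score $0$ in the tests (a) and non-negative scores
  in the tests (b), so they lie in $\Int(D)$. In the tests (b) belonging
  to $\rho$, the scores of $A_{\rho,i}$ and $A'_{\rho,j}$ are exactly
  $0$.

  We claim that they are all irreducible. Let $gB^X$, with $X$ a subset
  of the grid, be a divisor of one of them. Then $g$ divides $f$ in
  $\Int(D)$. By the tests (a), the indicator function of $X$ is the sum
  of a function of the row and a function of the column. As it takes at
  most two values, one of the summands is constant. So $X$ is a union of
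  rows or a union of columns. Since $n,m\ge2$, it follows that each
  $R_i$ and each $C_j$ is irreducible.

  In a decomposition of $A_{\rho,i}$ or $A'_{\rho,j}$, let $gB^X$ be the
  factor not involving $B_\rho$. Its score is $0$ in every test (b)
  belonging to $\rho$. This score is the sum of $\val_z(g)$ and of the
  numbers $\val_z(u_{\rho,i'})$ for the rows $i'$ of $X$, or
  $\val_z(w_{\rho,j'})$ for the columns $j'$ of $X$. All these terms are
  non-negative, so they vanish for all $z\in Z$. By the choice of $Z$,
  the polynomial $g$ is a unit and $X$ is empty. This proves the claim.

  Now we have the quadratic relations
  \[
    A_{\rho,i-1}u_{\rho,i}=A_{\rho,i}R_i\qquad\text{and}\qquad
    A'_{\rho,j-1}w_{\rho,j}=A'_{\rho,j}C_j,
  \]
  as well as $A_{\rho,0}=A'_{\rho,0}$ and $A_{\rho,n}=A'_{\rho,m}$.
  Applying $\theta$ and multiplying over $i$ and over $j$ gives
  \[
    \frac{\prod_i\theta(u_{\rho,i})}{\prod_i\theta(R_i)}
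    =\frac{\theta(A_{\rho,n})}{\theta(A_{\rho,0})}
    =\frac{\prod_j\theta(w_{\rho,j})}{\prod_j\theta(C_j)}.
  \]
  So for both $\rho$ the quotient in question equals
  $\prod_i\theta(R_i)/\prod_j\theta(C_j)$.
\end{proof}

\begin{theorem}\label{thm:three}
  Let $D$ and $E$ be rings of $S$-integers in global fields, and let
  $\theta\colon\calA(\Int(E))\to\calA(\Int(D))$ be a bijection such that
  \[
    \max\len\bigl(\theta(u_1)\theta(u_2)\theta(u_3)\bigr)
    =\max\len(u_1u_2u_3)
  \]
  for all $u_1,u_2,u_3\in\calA(\Int(E))$, not necessarily distinct. Then
  $\theta$ extends to an isomorphism
  $\calM(\Int(E))\to\calM(\Int(D))$.

  If $D$ has characteristic $0$, or if $\theta(\calA(E))=\calA(D)$, then
  $\theta$ is induced by a unique ring isomorphism $\Int(E)\to\Int(D)$,
  and $E\cong D$.
\end{theorem}

\begin{proof}
  We compute in the monoids $\calM(\Int(E))$ and $\calM(\Int(D))$. Since
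  $\theta$ is a bijection, Corollary~\ref{cor:divides}, applied in both
  rings, shows that
  \begin{equation}\label{eq:pairs}
    u_1u_2\mid w_1w_2\iff
    \theta(u_1)\theta(u_2)\mid\theta(w_1)\theta(w_2)
  \end{equation}
  for all irreducibles $u_1,u_2,w_1,w_2$. In particular,
  Lemma~\ref{lem:quadratic} applies to $\theta$, viewed as a map to the
  quotient group of $\calM(\Int(D))$.

  First, we find one relation between products of different lengths that
  $\theta$ preserves. The polynomial $x$ is irreducible in $\Int(E)$. By
  Theorem~\ref{thm:two} there is an irreducible $H$ such that $xH$ has
  exactly two factorizations,
  \[
    xH=G_1G_2G_3,
  \]
  where the five factors are distinct. By~\eqref{eq:pairs},
  $\theta(G_1)\theta(G_2)$ is a proper divisor of
  $\theta(x)\theta(H)$. So
  \[
    \theta(x)\theta(H)
    =\theta(G_1)\theta(G_2)\theta(y_1)\cdots\theta(y_k)
  \]
  with $k\ge1$ and irreducibles $y_s$. Again by~\eqref{eq:pairs}, both
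  $G_1y_s$ and $G_2y_s$ divide $xH$. Two irreducibles whose product
  divides $xH$ occur together in a factorization of $xH$, and therefore
  $y_s=G_3$ for all $s$. If $k\ge2$, then $G_3^2$ would divide $xH$,
  which it does not. Hence
  \begin{equation}\label{eq:model}
    \theta(x)\theta(H)=\theta(G_1)\theta(G_2)\theta(G_3).
  \end{equation}

  Second, we show that $\theta$ preserves every relation
  $u_1\cdots u_n=w_1\cdots w_m$. We may assume $n\ge m$. After
  multiplying both sides by a power of $x$, we may also assume $m\ge2$
  and $3m\ge2n$. The relation
  \[
    (G_1G_2G_3)^{n-m}\,x^{3m-2n}=(xH)^{n-m}\,x^{3m-2n}
  \]
  has $n$ factors on the left and $m$ on the right, and $\theta$
  preserves it by~\eqref{eq:model}. By Lemma~\ref{lem:quadratic},
  $\theta(u_1)\cdots\theta(u_n)=\theta(w_1)\cdots\theta(w_m)$.

  Since $\calM(\Int(E))$ is generated by its irreducibles, $\theta$
  extends to a monoid homomorphism. So does $\theta^{-1}$, by symmetry,
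  and the extension of $\theta$ is an isomorphism. If
  $\theta(\calA(E))=\calA(D)$, it maps $\calM(E)$ onto $\calM(D)$. The
  last assertion now follows from Theorem~\ref{thm:rigid}.
\end{proof}

\begin{remark}
  By Corollary~\ref{cor:two}, Theorem~\ref{thm:three} becomes false if
  three factors are replaced by two, even when the whole sets of lengths
  are required to agree and not just their maxima.
\end{remark}

\begin{thebibliography}{99}

\bibitem{CC} P.-J. Cahen and J.-L. Chabert,
  \emph{Integer-valued polynomials}, Math. Surveys Monogr. 48, Amer.
  Math. Soc., 1997.

\bibitem{Canci} J.~K. Canci, \emph{Finite orbits for rational
  functions}, arXiv:math/0512338.

\bibitem{CdSLMS} G.~Cornelissen, B.~de~Smit, X.~Li, M.~Marcolli and
  H.~Smit, \emph{Characterization of global fields by Dirichlet
  $L$-series}, Res. Number Theory 5 (2019), Paper No.~7.

\bibitem{EG} J.-H. Evertse and K.~Gy\H{o}ry, \emph{Unit equations in
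  Diophantine number theory}, Cambridge University Press, 2015.

\bibitem{FGRZ} F.~Fabsits, A.~Geroldinger, A.~Reinhart and Q.~Zhong,
  \emph{On monoids of plus-minus weighted zero-sum sequences: the
  Isomorphism Problem and the Characterization Problem},
  arXiv:2304.14777.

\bibitem{FFW} V.~Fadinger-Held, S.~Frisch and D.~Windisch,
  \emph{Integer-valued polynomials on valuation rings of global fields
  with prescribed lengths of factorizations}, Monatsh. Math. 202 (2023),
  773--789.

\bibitem{FW} V.~Fadinger and D.~Windisch, \emph{Lengths of
  factorizations of integer-valued polynomials on Krull domains with
  prime elements}, arXiv:2308.14535.

\bibitem{FJ} M.~D. Fried and M.~Jarden, \emph{Field arithmetic}, 3rd
  ed., Springer, 2008.

\bibitem{Frisch13} S.~Frisch, \emph{A construction of integer-valued
  polynomials with prescribed sets of lengths of factorizations},
  Monatsh. Math. 171 (2013), 341--350.

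\bibitem{Frisch16} S.~Frisch, \emph{Relative polynomial closure and
  monadically Krull monoids of integer-valued polynomials}, in:
  Multiplicative ideal theory and factorization theory, Springer, 2016.

\bibitem{FNR} S.~Frisch, S.~Nakato and R.~Rissner, \emph{Sets of lengths
  of factorizations of integer-valued polynomials on Dedekind domains
  with finite residue fields}, J. Algebra 528 (2019), 231--249.

\bibitem{GT} P.~A. Garc\'ia-S\'anchez and S.~Tringali, \emph{Semigroups
  of ideals and isomorphism problems}, arXiv:2410.15622.

\bibitem{Ger} A.~Geroldinger, \emph{Sets of lengths}, Amer. Math.
  Monthly 123 (2016), 960--988.

\bibitem{GHK} A.~Geroldinger and F.~Halter-Koch, \emph{Non-unique
  factorizations. Algebraic, combinatorial and analytic theory}, Chapman
  \& Hall/CRC, 2006.

\bibitem{KLNNN} Z.~Kansiime, S.~Luambano, S.~Nakato, H.~Nalule and
  Y.~Ndayikunda, \emph{Sets of lengths of integer-valued polynomials on
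  prime ideals of principal ideal domains}, arXiv:2601.03246.

\bibitem{KLOS} J.~Koll\'ar, M.~Lieblich, M.~Olsson and W.~Sawin,
  \emph{What determines an algebraic variety?}, Ann. of Math. Stud. 216,
  Princeton University Press, 2023.

\bibitem{Mason} R.~C. Mason, \emph{Diophantine equations over function
  fields}, London Math. Soc. Lecture Note Ser. 96, Cambridge University
  Press, 1984.

\bibitem{Reinhart} A.~Reinhart, \emph{On monoids and domains whose
  monadic submonoids are Krull}, in: Commutative algebra, Springer,
  2014.

\bibitem{Uchida} K.~Uchida, \emph{Isomorphisms of Galois groups},
  J. Math. Soc. Japan 28 (1976), 617--620.

\bibitem{Zhong} Q.~Zhong, \emph{On the Characterization Problem for
  Krull monoids with homocyclic class group}, arXiv:2610.34288.

\end{thebibliography}

\end{document}
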